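\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GR}{\mathscr{GR}_{V_{\F},0}}

\begin{document}

\title{Paths in trees and moduli spaces of finite flat models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Imai's theorem on the zeta functions and the
dimensions of the moduli spaces of finite flat models of two-dimensional
local Galois representations. The rational points are counted as paths in
Bruhat--Tits trees, and the sharp bound on the dimension comes from a
telescoping sum. No classification of the representations is needed.
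\end{abstract}

\section*{Introduction}

Fix a prime $p>2$ and a finite extension $K$ of $\mathbb{Q}_p$, with
ramification index $e$ and residue field $k$ of degree $n$ over $\F_p$.
Let $\F$ be a finite field of characteristic $p$, and let $V_{\F}$ be a
continuous representation of the absolute Galois group $G_K$ on a
two-dimensional $\F$-vector space. A finite flat model of $V_{\F}$ is a
finite flat group scheme over $\mathcal{O}_K$ with $\F$-action, together
with an equivariant identification of its $\overline{K}$-points with
$V_{\F}$. Suppose that a model exists. Raynaud \cite{Ray} showed that it is
unique when $e<p-1$. For arbitrary $e$, Kisin \cite{Kis} constructed a
projective $\F$-scheme $\GR$ that parametrizes the models. The purpose of
this paper is to give a simple proof of the following theorem of Imai
\cite{Ima}, in which $[x]$ is the integer part of $x$.

\begin{thmn}
Put $d_{V_{\F}}=\dim\GR$.
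\begin{enumerate}
\item Once $\F$ is replaced by a large enough finite extension, the zeta
function of $\GR$ is
\[
 Z(\GR;T)=\prod_{j=0}^{d_{V_{\F}}}(1-|\F|^jT)^{-m_j}
\]
with integers $m_j\geq0$ and $m_{d_{V_{\F}}}>0$.
\item For $n=1$ we have $0\leq d_{V_{\F}}\leq[(e+2)/(p+1)]$, and for
$n\geq2$ we have
\[
 0\leq d_{V_{\F}}\leq
 \biggl[\frac{n+1}{2}\biggr]\biggl[\frac{e}{p+1}\biggr]+
 \biggl[\frac{n-2}{2}\biggr]\biggl[\frac{e+1}{p+1}\biggr]+
 \biggl[\frac{e+2}{p+1}\biggr].
\]
For every $K$, both the lower and the upper bound are attained.
\end{enumerate}
\end{thmn}

The statement is slightly stronger than the original one, since \cite{Ima}
obtains $m_j\geq 0$ only when $V_{\F}$ is not absolutely irreducible. The
proof in \cite{Ima} puts the Frobenius in a normal form, solves the resulting
equations on each stratum, and maximizes the dimensions of the strata by
three separate combinatorial analyses.

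We work instead in the Bruhat--Tits tree. Its use for these moduli spaces,
and the idea of measuring lattices from a fixed point of the Frobenius, are
due to Hellmann \cite{He1} and to Pappas and Rapoport \cite[\S6]{PR}. The
work closest to ours is \cite{He2}, on connectedness for irreducible
$V_{\F}$. It contains the translation of the problem into $n$ trees that we
recall in Section 1, and it also uses the projection onto the image of the
Frobenius. For absolutely irreducible $V_{\F}$, our decomposition is
essentially the semi-module stratification of Chen and Nie \cite{CN}.
Estimates of the dimension for trivial representations of higher rank are
given by Caruso \cite{Car}.

In Section 1, we attach to every $V_{\F}$ a point in each of the $n$ trees,
called its center. The centers are obtained from a contraction, so they
exist even when the Frobenius has no fixed point. We also treat an example
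from \cite{Ima} in which the moduli space is a point.

Section 2 contains the two main steps. We view a model as $n$ paths issuing
from the centers, and build these paths edge by edge, in order of increasing
distance from the centers. As the Frobenius expands distances, each edge is
either free or dictated by earlier ones. This counts the points. A single
inequality then bounds the number of free edges.

It remains to count the initial directions of the paths. We do so in
Section 3 when the centers are not vertices, and in Section 4 when they are.
Section 4 also gives the examples of maximal dimension. The theorem is
deduced in Section 5. Apart from standard facts on trees, we rely only on
Kisin's description of finite flat models by lattices and on the Lang--Weil
estimate.

\subsection*{Notation}
Indices $i$ run over $\Z/n\Z$, represented by $1,\dots,n$. The letter $\F'$
always denotes a finite extension of $\F$, and $Q=|\F'|$. In a tree, $[x,y]$
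is the segment from $x$ to $y$. A \emph{path} is a segment parametrized by
arc length, which we call time, and a \emph{direction} at $x$ is a germ of
paths issuing from $x$. We write $e=(p+1)e_0+e_1$ with $0\leq e_1\leq p$,
and put
\[
 D=\begin{cases}
 ne_0 & \text{if } e_1\leq p-2,\\
 ne_0+1 & \text{if } e_1=p-1,\\
 ne_0+\max\{1,[n/2]\} & \text{if } e_1=p.
 \end{cases}
\]
This is the upper bound in the theorem. Indeed, $[(e+1)/(p+1)]$ and
$[(e+2)/(p+1)]$ equal $e_0+1$ for $e_1=p$ and for $e_1\geq p-1$
respectively, they equal $e_0$ otherwise, and $[(n+1)/2]+[(n-2)/2]+1=n$.

\section{Preliminaries}

Let $\phi$ act on $k((u))\otimes_{\F_p}\F$ by the $p$-th power on $k((u))$
and trivially on $\F$. By a \emph{$\phi$-module} we mean a free module $M$
of rank two over this ring, with a semilinear map $\phi\colon M\to M$ whose
image generates $M$. For a $(k[[u]]\otimes_{\F_p}\F')$-lattice $L$ in
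$M\otimes_{\F}\F'$, let $\Phi L$ be the lattice generated by $\phi(L)$. We
call $L$ \emph{admissible} if
\[
 u^eL\subset\Phi L\subset L.
\]
Let $K_\infty$ be obtained from $K$ by adjoining a compatible system of
$p$-power roots of a uniformizer, and let $M_{\F}$ be the $\phi$-module that
corresponds to $V_{\F}(-1)|_{G_{K_\infty}}$ under Fontaine's equivalence
\cite[(1.1.12)]{Kis}.

\begin{prop}[Kisin]\label{kisin}
\leavevmode
\begin{enumerate}
\item The points of $\GR(\F')$ are the admissible lattices in
$M_{\F}\otimes_{\F}\F'$.
\item A $\phi$-module that contains an admissible lattice is isomorphic to
$M_{\F}$ for some $V_{\F}$ that has a finite flat model.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the construction of $\GR$ in \cite[Corollary 2.1.13]{Kis}.
Part (2) follows from the classification of finite flat group schemes killed
by $p$ in \cite[\S1.1]{Kis}. An admissible lattice defines such a group
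scheme, $\F$ acts on it by functoriality, and its generic fiber is the
required representation.
\end{proof}

Extending $\F$ does not change the dimension, so we assume $k\subset\F$.
A $\phi$-module is then the same as a family of two-dimensional
$\F((u))$-vector spaces $M_i$ with maps $\phi\colon M_{i-1}\to M_i$ that
take bases to bases and are semilinear for
$\sum a_ju^j\mapsto\sum a_ju^{pj}$. A lattice is a family $L=(L_i)$ of
$\F'[[u]]$-lattices $L_i\subset M_i\otimes_{\F}\F'$. The constructions of
this section apply to any $\phi$-module.

Let $T_i(\F')$ be the tree of $M_i\otimes_{\F}\F'$, with edges of length
one \cite[Chapter II, \S1]{Ser}. Its vertices are the homothety classes
$[L]$ of lattices, and the $Q+1$ directions at $[L]$ are the lines in
$L/uL$. The classes of $\langle f_1,f_2\rangle$ and
$\langle u^af_1,u^{a'}f_2\rangle$ are at distance $|a-a'|$. The union $T_i$
of all the $T_i(\F')$ is again a tree, and is a complete metric space. Since
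\[
 \Phi\langle u^af_1,u^{a'}f_2\rangle
 =\langle u^{pa}\phi(f_1),u^{pa'}\phi(f_2)\rangle,
\]
the map $\Phi$ multiplies distances between vertices by $p$. Extending it
linearly along edges, we get a map $\Phi\colon T_{i-1}\to T_i$ that
multiplies all distances by $p$ and sends $T_{i-1}(\F')$ into $T_i(\F')$. On
the directions at a vertex $[L]$, it is the bijection induced by the
$\F'$-linear isomorphism $\phi\colon L/uL\to\Phi L/u\Phi L$.

\begin{lem}\label{center}
There is a unique family of points $P_i\in T_i$ such that $\Phi P_{i-1}$ is
the point of $\Phi(T_{i-1})$ nearest to $P_i$ for every $i$. Put
$h_i=\dist(P_i,\Phi P_{i-1})$.
\begin{enumerate}
\item For $x\in T_{i-1}$, the path $[P_i,\Phi x]$ is $[P_i,\Phi P_{i-1}]$
followed by $\Phi([P_{i-1},x])$. Its length is $h_i+p\dist(P_{i-1},x)$.
\item Either no $P_i$ is a vertex, or all the $P_i$ are vertices and all the
$h_i$ vanish.
\end{enumerate}
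\end{lem}

\begin{proof}
The subset $\Phi(T_{i-1})$ of the tree $T_i$ is complete and connected.
Hence the nearest point projection $\pi_i$ onto it is defined and does not
increase distances, and every path from a point $y$ to $\Phi(T_{i-1})$
passes through $\pi_i(y)$. The map
$(y_i)_i\mapsto(\Phi^{-1}\pi_{i+1}(y_{i+1}))_i$ is a contraction of ratio
$1/p$ on $\prod_iT_i$, with the maximum metric. Its unique fixed point is
the required family, and (1) follows.

If $P_{i-1}$ is a vertex, every direction at $\Phi P_{i-1}$ points into
$\Phi(T_{i-1})$. So $\Phi P_{i-1}$ can be nearest to $P_i$ only if it equals
$P_i$. Then $P_i$ is a vertex too, and (2) follows.
\end{proof}

We call the $P_i$ the \emph{centers}. After extending $\F$, we assume
$P_i\in T_i(\F)$ for all $i$.

Fix a basis of each $M_i$, and let $\deg L_i$ be the valuation of the
determinant of a basis of $L_i$. There are integers $\kappa_i$ with
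$\deg\Phi L_{i-1}=p\deg L_{i-1}+\kappa_i$. The \emph{parity} of a vertex
$[L_i]$ is $\deg L_i$ modulo $2$. Adjacent vertices have opposite parities.
For $\nu=(\nu_i)\in\Z^n$, put
\[
 c_i=p\nu_{i-1}+\kappa_i-\nu_i,\qquad b_i=\min\{c_i,2e-c_i\}\leq e.
\]
The map $\nu\mapsto(c_i)_i$ is injective because $p>1$.

\begin{lem}\label{vertices}
The map $L\mapsto([L_i])_i$ is a bijection from the lattices of degree $\nu$
over $\F'$ to the families of vertices $x_i\in T_i(\F')$ of parity $\nu_i$.
For such a family, $\dist(\Phi x_{i-1},x_i)\equiv c_i\pmod 2$, and $L$ is
admissible if and only if
\begin{equation}\label{adm}
 \dist(\Phi x_{i-1},x_i)\leq b_i\quad\text{for all } i.
\end{equation}
If $L$ is admissible, the distances $r_i=\dist(P_i,x_i)$ satisfy
\begin{equation}\label{radius}
 (p-1)\max_i r_i\leq e-\min_i h_i.
\end{equation}
\end{lem}

\begin{proof}
The first assertion holds because $\deg uL_i=\deg L_i+2$. Let $u^a,u^{a'}$
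be the elementary divisors of $\Phi L_{i-1}$ relative to $L_i$. Then
$a+a'=c_i$ and $|a-a'|=\dist(\Phi x_{i-1},x_i)$. This gives the congruence,
and shows that $0\leq a,a'\leq e$ is equivalent to $|a-a'|\leq b_i$. If $L$
is admissible, Lemma \ref{center}(1) and the triangle inequality give
$h_i+pr_{i-1}\leq r_i+e$. Taking $r_{i-1}$ maximal yields \eqref{radius}.
\end{proof}

The following example is taken from \cite[\S1]{Ima}.

\begin{prop}\label{onepoint}
Let each $M_i$ have a basis $f_1,f_2$ with $\phi(f_1)=u^ef_1+uf_2$ and
$\phi(f_2)=f_2$. Then there is exactly one admissible lattice over each
$\F'$.
\end{prop}

\begin{proof}
The lattice spanned by these bases is admissible. Use the bases to identify
all the $T_i$ with one tree $T$, and put
\[
 y_j=[\langle u^ef_1+uf_2,u^jf_2\rangle],\qquad
 z_j=[\langle u^ef_1,u^jf_2\rangle].
\]
Then $y_0=z_0$, $y_1=z_1$ and $y_2\neq z_2$, and $\Phi$ maps the edge
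$[z_e,z_{e+1}]$ onto $[y_0,y_p]$. Let $P$ be the point of this edge at
distance $1/p$ from $z_e$, so that $\Phi P=z_1$. As $P$ is not a vertex,
$\Phi(T)$ has only two directions at $z_1$, towards $z_0$ and $y_2$. The
path $[z_1,P]$ starts towards $z_2$. Hence $z_1$ is the point of $\Phi(T)$
nearest to $P$. Thus $P_i=P$ and $h_i=e-1+1/p$ for all $i$.

For an admissible lattice, \eqref{radius} now gives $r_i\leq1/p$, so
$x_i=z_e$. Since $\dist(\Phi z_e,z_e)=e$, condition \eqref{adm} forces
$c_i=e$ for all $i$. This determines $\nu$, and hence the lattice.
\end{proof}

\section{Decomposition by the distances from the centers}

The \emph{type} of a point of $\GR(\F')$ is the pair $(\nu,r)$, where
$r=(r_i)$ is as in Lemma \ref{vertices}. We say that a type \emph{occurs} if
it is the type of a point over some $\F'$. Only finitely many types occur.
Indeed, \eqref{adm} implies $0\leq c_i\leq2e$, and $r_i$ is bounded by
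\eqref{radius} and lies in the discrete set of distances from $P_i$ to
vertices.

Fix a type $(\nu,r)$ that occurs. For vertices $x_i$ of parity $\nu_i$ at
distance $r_i$ from $P_i$, consider the paths
\[
 \gamma_i=[P_i,x_i],\qquad \gamma_i'=[P_i,\Phi x_{i-1}].
\]
Their lengths are $r_i$ and $h_i+pr_{i-1}$. If their common part has length
$\lambda_i$, then
$\dist(\Phi x_{i-1},x_i)=h_i+pr_{i-1}+r_i-2\lambda_i$. So \eqref{adm} is
equivalent to
\begin{equation}\label{overlap}
 \lambda_i\geq\ell_i\quad\text{for all } i,\qquad\text{where}\quad
 \ell_i=\frac{h_i+pr_{i-1}+r_i-b_i}{2}.
\end{equation}
Since the type occurs, $\ell_i\leq\min\{r_i,h_i+pr_{i-1}\}$.

The path $\gamma_i$ is at a vertex exactly at the times in $r_i+\Z$. Put
\[
 J_i=\bigl\{t\in r_i+\Z\bigm|\max\{0,\ell_i\}\leq t<r_i\bigr\},\qquad
 d_i=|J_i|,\qquad d=\sum_id_i,
\]
and let $f$ be the number of indices $i$ with $0\in J_i$. We have
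$d_i=[r_i-\max\{0,\ell_i\}]$. As $h_i\geq0$ and $b_i\leq e$, it follows that
\begin{equation}\label{ineq}
 d_i\leq r_i,\qquad 2d_i\leq 2(r_i-\ell_i)\leq r_i-pr_{i-1}+e.
\end{equation}

A \emph{start} over $\F'$ is a choice, for each $i$ with $r_i>0$, of a
direction $\xi_i$ at $P_i$ in $T_i(\F')$, subject to two conditions.
\begin{enumerate}
\item[(S1)] The paths of length $r_i$ with initial direction $\xi_i$ end at
vertices of parity $\nu_i$.
\item[(S2)] If $\ell_i>0$ and $h_i>0$, then $\xi_i$ is the initial direction
of $[P_i,\Phi P_{i-1}]$. If $\ell_i>0$ and $h_i=0$, then
$\xi_i=\Phi\xi_{i-1}$.
\end{enumerate}
The directions named in (S2) exist by the upper bound on $\ell_i$. By Lemma
\ref{center}(1), condition (S2) says that $\gamma_i$ and $\gamma_i'$ have
the same initial direction when $\ell_i>0$. So every point of type $(\nu,r)$
defines a start.

\begin{lem}\label{count}
Let $\sigma$ be the number of starts over $\F'$. Then $\GR(\F')$ has exactly
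$\sigma Q^{d-f}$ points of type $(\nu,r)$.
\end{lem}

\begin{proof}
Fix a start. To specify $\gamma_i$, we must choose, at each time
$t\in r_i+\Z$ with $0<t<r_i$, one of the $Q$ edges other than the edge of
arrival. Condition \eqref{overlap} holds if and only if $\gamma_i$ takes the
same edge as $\gamma_i'$ at each of these times with $t<\ell_i$.

Make these choices for all the paths together, in order of increasing $t$.
Consider the choice for $\gamma_i$ at time $t$. If $t\geq\ell_i$, it is
unconstrained, and there are $Q$ possibilities.

Suppose $t<\ell_i$. The start and the earlier choices determine
$\gamma_{i-1}$ up to time $\min\{t,r_{i-1}\}$. By Lemma \ref{center}(1),
they therefore determine $\gamma_i'$ up to time $h_i+p\min\{t,r_{i-1}\}$.
This time is larger than $t$, because $t>0$ and
$t<\ell_i\leq h_i+pr_{i-1}$. So the edge that $\gamma_i'$ takes at time $t$
is already known. It is one of the $Q$ edges available to $\gamma_i$, since
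the two paths lie in $T_i(\F')$ and agree up to time $t$. Hence there is
exactly one possibility.

The unconstrained choices are those with $t\in J_i$ and $t>0$, and there are
$d-f$ of them.
\end{proof}

We now bound $d$. For an integer $a=(p+1)a_0+a_1$ with $a_0\in\Z$ and
$0\leq a_1\leq p$, put
\[
 B(a)=\begin{cases}
 na_0 & \text{if } a_1<p,\\
 na_0+[n/2] & \text{if } a_1=p.
 \end{cases}
\]
Note that $B(e)\leq D$.

\begin{lem}\label{bound}
Let $a$ and $d_1,\dots,d_n$ be any integers, and $r_1,\dots,r_n$ any real
numbers, such that $d_i\leq r_i$ and $2d_i\leq r_i-pr_{i-1}+a$ for all $i$.
Then $\sum_id_i\leq B(a)$.
\end{lem}

\begin{proof}
The hypotheses remain true when each $r_i$ is replaced by $[r_i]$, since
$2d_i+p[r_{i-1}]-a$ is an integer not exceeding $r_i$. They also remain true
when we subtract $a_0$ from all $d_i$ and $r_i$, and $(p+1)a_0$ from $a$. So
we may assume $r_i\in\Z$ and $0\leq a\leq p$.

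Put $\varepsilon=1$ if $a=p$, and $\varepsilon=0$ otherwise, so that
$a\leq p-1+\varepsilon$. Put $g_i=\max\{2r_i-\varepsilon,0\}$, and note that
$g_i\geq r_i$. We claim that
\[
 2d_i\leq g_i-g_{i-1}+\varepsilon.
\]
If $r_{i-1}\leq0$, then $g_{i-1}=0$, and the claim follows from
$d_i\leq r_i$. If $r_{i-1}\geq1$, then
\[
 2d_i\leq r_i-p(r_{i-1}-1)-1+\varepsilon
 \leq g_i-2(r_{i-1}-1)-1+\varepsilon=g_i-g_{i-1}+1.
\]
This is the claim for $\varepsilon=1$. For $\varepsilon=0$ it implies the
claim, because $g_i$ and $g_{i-1}$ are then even. Summing over $i$ gives
$2\sum_id_i\leq n\varepsilon$.
\end{proof}

By \eqref{ineq} and Lemma \ref{bound}, every type that occurs satisfies
\begin{equation}\label{dbound}
 d\leq B(e)\leq D.
\end{equation}

\section{The case where the centers are not vertices}

\begin{prop}\label{nonvertex}
Suppose that no $P_i$ is a vertex. Then $|\GR(\F')|$ is a polynomial in $Q$,
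independent of $\F'$, with nonnegative integer coefficients and of degree at
most $D$.
\end{prop}

\begin{proof}
Take a type that occurs. No $r_i$ is an integer, so $f=0$. There are two
directions at $P_i$, and both lie in $T_i(\F)$. If both satisfied (S1), we
would obtain two vertices of the same parity at distance $2r_i\notin2\Z$,
which is impossible. So there is at most one start. There is one over some
extension of $\F$, and it is then a start over every $\F'$. By Lemma
\ref{count}, the type contributes $Q^d$ points. We conclude by
\eqref{dbound}.
\end{proof}

\section{The case where the centers are vertices}

\begin{prop}\label{vertex}
Suppose that the $P_i$ are vertices, and replace $\F$ by its quadratic
extension. Then $|\GR(\F')|$ is a polynomial in $Q$, independent of $\F'$,
with nonnegative integer coefficients and of degree at most $D$.
\end{prop}

\begin{proof}
Take a type that occurs. The $r_i$ are integers, and all the vertices at
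distance $r_i$ from $P_i$ have parity $\nu_i$. So (S1) always holds. All the
$h_i$ vanish by Lemma \ref{center}(2), so (S2) says that
$\xi_i=\Phi\xi_{i-1}$ whenever $\ell_i>0$.

Suppose first that $\ell_j\leq0$ for some $j$. Choose the directions in the
order $j,j+1,\dots,j+n-1$, omitting the indices with $r_i=0$. There is one
possibility for $\xi_i$ if $\ell_i>0$. There are $Q+1$ if $\ell_i\leq0$,
that is, if $0\in J_i$. So the type contributes $(Q+1)^fQ^{d-f}$ points.
This polynomial has degree $d\leq D$.

Suppose next that $\ell_i>0$ for all $i$. Then $f=0$, and the starts
correspond to the directions at $P_n$ fixed by $\Phi^n$. This map acts on
the projective line of directions by an element of $PGL_2$ defined over the
original field $\F$. If the element is trivial, then $\sigma=Q+1$. Otherwise
it has one or two fixed points, and they are rational over the quadratic
extension. So the type contributes $(Q+1)Q^d$, $Q^d$ or $2Q^d$ points, and
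it remains to show $d+1\leq D$.

Since $\ell_i>0$ and $r_i\in\Z$, we have $d_i\leq r_i-1$. We can also
rewrite \eqref{ineq} as
\[
 2d_i\leq(r_i-1)-p(r_{i-1}-1)+(e-p+1).
\]
Lemma \ref{bound}, applied to the numbers $r_i-1$, gives $d\leq B(e-p+1)$.
If $e_1\geq p-1$, this says $d+1\leq ne_0+1\leq D$. If $e_1\leq p-2$, it
gives $d+1\leq n(e_0-1)+[n/2]+1\leq ne_0=D$.
\end{proof}

The bound $D$ is reached by twists of the trivial $\phi$-module. Compare the
diagonal examples in \cite[\S2]{Ima}.

\begin{prop}\label{sharp}
For every $K$ and every $\F\supset k$, there is a $\phi$-module that has at
least $Q^D$ admissible lattices over each $\F'$.
\end{prop}

\begin{proof}
Let $r_i\geq0$ be integers, to be specified below. Give each $M_i$ a basis
$f_1,f_2$, and define $\phi\colon M_{i-1}\to M_i$ by $\phi(f_j)=u^{w_i}f_j$
with $w_i\in\Z$. Use the bases to identify the trees $T_i$. Then $\Phi$
fixes the vertex $P=[\langle f_1,f_2\rangle]$ and every direction at $P$.
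Take $\nu_i=r_i$, and choose $w_i$ so that $c_i=pr_{i-1}+2w_i-r_i$ is $e-1$
or $e$. Then $b_i=c_i$. In view of the congruence in Lemma \ref{vertices},
we obtain an admissible lattice from every family of vertices with
\[
 \dist(P,x_i)=r_i,\qquad\dist(\Phi x_{i-1},x_i)\leq e\quad\text{for all } i.
\]

Suppose $D=B(e)$. Put $r_i=e_0+1$ if $e_1=p$ and $i\in\{1,\dots,n\}$ is
even, and put $r_i=e_0$ otherwise. Then $pr_{i-1}+r_i\leq e$ for all $i$, so
the second condition follows from the first. We get at least
$Q^{\sum r_i}=Q^D$ families.

If $D\neq B(e)$, then $e_1\geq p-1$ and $D=ne_0+1$. Put $r_i=e_0+1$, and let
all the paths $[P,x_i]$ have the same first edge. Then $[P,\Phi x_{i-1}]$
also begins with this edge, so
\[
 \dist(\Phi x_{i-1},x_i)\leq(p+1)(e_0+1)-2\leq e.
\]
We get $(Q+1)Q^{ne_0}\geq Q^D$ families.
\end{proof}

\section{Main theorem}

\begin{defn}
For a scheme $X$ of finite type over $\F$, with $\F_{(m)}$ denoting the
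extension of $\F$ of degree $m$, the zeta function of $X$ is
\[
 Z(X;T)=\exp\Biggl(\sum_{m\geq1}|X(\F_{(m)})|\frac{T^m}{m}\Biggr).
\]
\end{defn}

We use the Lang--Weil estimate \cite{LW} in the following form. If $X$ is
nonempty of dimension $\delta$, there is an integer $c\geq1$ such that
$|X(\F')|=cQ^{\delta}+O(Q^{\delta-1/2})$ as $\F'$ runs over the finite
fields containing a suitable finite extension of $\F$.

\begin{thm}
Put $d_{V_{\F}}=\dim\GR$.
\begin{enumerate}
\item Once $\F$ is replaced by a large enough finite extension, we have
\[
 Z(\GR;T)=\prod_{j=0}^{d_{V_{\F}}}(1-|\F|^jT)^{-m_j}
\]
with integers $m_j\geq0$ and $m_{d_{V_{\F}}}>0$.
\item We have $0\leq d_{V_{\F}}\leq D$, where $D$ is the upper bound stated
in the introduction. For every $K$, both $0$ and $D$ are attained.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{center}(2), one of Propositions \ref{nonvertex} and
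\ref{vertex} applies. So, after extending $\F$, there are integers
$m_j\geq0$ with
\[
 |\GR(\F')|=\sum_{j=0}^Dm_jQ^j\quad\text{for all }\F'.
\]
The scheme $\GR$ is nonempty, and the Lang--Weil estimate shows that this
polynomial has degree $d_{V_{\F}}$. This proves the inequalities in (2), and
(1) follows from the definition of the zeta function.

By Proposition \ref{kisin}(2), the $\phi$-modules of Propositions
\ref{onepoint} and \ref{sharp} come from representations of $G_K$ that have
finite flat models. Their moduli spaces have dimensions $0$ and $D$
respectively.
\end{proof}

\end{document}
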